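# A short proof of the Leuzinger–Young filling theorem for higher-rank lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leuzinger and Young proved that an irreducible nonuniform lattice in a semisimple Lie group of rank $k$ has undistorted, Euclidean fillings in dimensions below $k$ and exponentially large fillings in dimension $k$. We give a short proof of all four of their main theorems. The main step is an explicit random self-map of the symmetric space, composed of geodesic flows. It has Lipschitz constant $O(\Lambda)$ and leaves any given point deep in the cusps with probability $O(\Lambda^{-k})$. The part of an $n$-chain left deep in the cusps therefore has $O(\Lambda^{n-k})$ times the original mass.

## 1. The theorem and what is new

Let $G$ be a connected, center-free semisimple Lie group without compact factors, of real rank $k\ge2$. Let $X=G/K$ be its symmetric space, with base point $o$, and let $\Gamma<G$ be an irreducible nonuniform lattice.

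The *thick part* $X_0\subset X$ is a $\Gamma$-invariant, full-dimensional submanifold with corners. The quotient $\Gamma\backslash X_0$ is compact, and there is a $\Gamma$-equivariant locally Lipschitz retraction $\rho:X\to X_0$ ([Le2, Theorem 5.2]; see also [Sa]). Thus $X_0$ is contractible, and the filling functions of $\Gamma$ are by definition those of $X_0$.

Throughout, $D$ is a compact Riemannian manifold with corners, possibly disconnected. A Lipschitz map $f$ on $D$ has volume $\operatorname{vol}f=\int_DJf$, where $Jf\ge0$ is its Jacobian. An integral singular Lipschitz chain $\sum c_jf_j$ has mass $\sum|c_j|\operatorname{vol}f_j$. The filling invariants are as follows.

- $\mathrm{FV}_Y(\alpha)$ is the infimal mass of a chain in $Y$ with boundary $\alpha$.
- $\mathrm{FV}^n_\Gamma(V)$ is the supremum of $\mathrm{FV}_{X_0}(\alpha)$ over $(n-1)$-cycles in $X_0$ of mass at most $V$.
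- The Dehn function $\delta_\Gamma(L)$ is defined likewise, using loops of length at most $L$ and discs.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $X,\Gamma,X_0,\rho$. We write $A\approx B$ if also $B\lesssim A$. The letters $C,c$ denote positive constants of this kind.

**Theorem 1** (Leuzinger–Young [LY, Theorems 1.1–1.4]).

**(a)** If $1\le n<k$, then $\mathrm{FV}_{X_0}(\alpha)\lesssim\mathrm{FV}_X(\alpha)$ for every $(n-1)$-cycle $\alpha$ in $X_0$ (reduced if $n=1$).

**(b)** If $k\ge3$, then $\delta_\Gamma(L)\approx L^2$ for $L\ge1$.

**(c)** If $2\le n<k$, then $\mathrm{FV}^n_\Gamma(V)\approx V^{n/(n-1)}$ for $V\ge1$.

**(d)** $\mathrm{FV}^k_\Gamma(V)\gtrsim\exp(cV^{1/(k-1)})$ for $V\ge1$. The inequality $\mathrm{FV}_{X_0}(\alpha)\lesssim\mathrm{FV}_X(\alpha)+\operatorname{mass}\alpha+1$ fails for $(k-1)$-cycles.

In [LY], part (a) is stated with the additional term $\operatorname{mass}\alpha+1$ on the right.

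**Previous work.** The theorem confirmed conjectures of Thurston, Gromov and Bux–Wortman. The case $n=1$ of (a) is due to Lubotzky, Mozes and Raghunathan [LMR]. Earlier upper bounds include those for $\mathrm{SL}_p(\mathbb Z)$ with $p\ge5$ [Y1], for $\mathbb Q$-rank one [Dr, LY0], and the polynomial bounds of [BEW]. Cases of (d) were proved in [E, LP, Wo]. To my knowledge, [LY] is the only previous proof of the general theorem. Recent work on $S$-arithmetic groups [SW] uses it as an input.

**What is new.** The contribution is the proof. All the upper bounds, for discs and chains alike, come from one statement.

**Theorem 2.** Let $f:D\to X$ be Lipschitz, with $1\le\dim D<k$. There is a Lipschitz map $r:f(D)\to X_0$ with
$$\operatorname{vol}(r\circ f)\lesssim\operatorname{vol}f,\qquad d(r(x),x)\lesssim d(x,X_0).$$
In particular, $r$ fixes $f(D)\cap X_0$.

The main new step is Proposition 5. No lemma of [LY] is used, and the external results we quote are a proper subset of those quoted there.

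| Step | In [LY] | Here |
|---|---|---|
| Random fillings | Cones in the Tits building, shadows, well-opposed chambers, Sobolev bounds for random chambers | One explicit formula, (2) |
| Dynamics | Exponential moments, from mixing, cusp volume decay, a smoothing lemma and injectivity radius bounds | One application of mixing |
| Entering $X_0$ | An exponential bound on $\rho$, a polynomial extension theorem, and separate bootstraps for discs and chains | An induction on simplices, with no growth bound on $\rho$ |
| Lower bounds | A quoted divergence theorem and the existence of closed flats | Proved directly |

The ideas of choosing fillings at random, controlling them by mixing, and using a random flat sphere for (d) come from [LY]. Weis [Wei] uses probabilistic pushing in the different setting of cube complexes. Whitney covers and their nerves are used as in [LS, Y2, LY]. Lemma 7 is the Federer–Fleming argument [FF]. Lemma 10 is a form of Leuzinger's divergence theorem [Le1], which extends [BF].

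## 2. Preliminaries

Besides the existence of $X_0$ and textbook facts, we use three published results.

**Exponential mixing** [KM, Corollary 3.5]. Give $\Gamma\backslash G$ its invariant probability measure. There are $c>0$ and $l\in\mathbb N$ such that, for all $\varphi,\psi\in C_c^\infty(\Gamma\backslash G)$ and $g\in G$,
$$\Big|\int\varphi(z)\psi(zg)\,dz-\int\varphi\int\psi\Big|\lesssim e^{-c\,d(o,go)}\|\varphi\|_l\|\psi\|_l .$$
Here $\|\cdot\|_l$ is the $L^2$ Sobolev norm of order $l$.

**Finite Nagata dimension** [LS, §3]. There are $m_0$ and $C$ such that, for every $s>0$, the space $X$ has a cover by sets of diameter at most $Cs$ in which each subset of $X$ of diameter at most $s$ meets at most $m_0$ members.

**The isoperimetric inequality** [Gr, Wen]. For $n\ge2$, every $(n-1)$-cycle $\alpha$ in $X$ satisfies $\mathrm{FV}_X(\alpha)\lesssim(\operatorname{mass}\alpha)^{n/(n-1)}$.

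Put $h(x)=d(x,X_0)$. This function is $\Gamma$-invariant, $1$-Lipschitz and unbounded. By cocompactness, $\rho$ is Lipschitz on each ball centered in $X_0$, with a constant depending only on the radius. For a Borel set $E$, write $\operatorname{vol}(f;E)=\int_{f^{-1}E}Jf$.

**Coning.** Let $\alpha$ be a Lipschitz map from the boundary of a simplex or cube to $X$, with image of diameter $\ell$. Extend it by joining it along geodesics to one point of its image. By convexity of the metric, the extension has diameter at most $2\ell$, volume at most $\ell\operatorname{vol}\alpha$, and Lipschitz constant $\lesssim\operatorname{Lip}\alpha$. (In dimension zero, volume counts points.)

**Lemma 3** (Whitney functions). There are a constant $m$ and, for $i\in\mathbb N$, $1$-Lipschitz functions $\phi_i:X\to[0,\infty)$, scales $s_i\in2^{\mathbb Z}$ and points $x_i\in X_0$ with the following properties. Write $I(x)=\{i:\phi_i(x)>0\}$.

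- **(W1)** $|I(x)|\le m$, and only finitely many $\phi_i$ are nonzero on any compact subset of $X\setminus X_0$.
- **(W2)** If $i\in I(x)$, then $s_i<h(x)<5s_i$ and $d(x,x_i)\lesssim s_i$.
- **(W3)** $\max_i\phi_i(x)\ge h(x)/8$.

*Proof.* For each $s\in2^{\mathbb Z}$, intersect the Nagata cover at scale $s$ with $\{2s\le h<4s\}$. List all the nonempty sets obtained as $B_i$, with their scales $s_i$. Put
$$\phi_i=\max\{0,\ s_i/2-d(\cdot,B_i)\},$$
and let $x_i$ be a point of $X_0$ nearest to some point of $B_i$. Properties (W2) and (W3) follow at once.

By (W2), at most three scales occur in $I(x)$. Each occurs at most $m_0$ times, since $B(x,s/2)$ has diameter at most $s$. So we may take $m=3m_0$. A compact subset of $X\setminus X_0$ involves finitely many scales, and a bounded set meets finitely many $B_i$ of each scale. This gives (W1). ∎

## 3. A random map out of the cusps

We first show that a perturbation which is negligible near $x$ is likely to move a distant point out of the cusps.

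**Lemma 4.** There is $\kappa\ge1$ such that for every $\varepsilon>0$ there is $T\ge1$ with the following property. If $R\ge T$ and $h(x)\le R$, there is a random element $u\in G$ such that

1. $u$ always moves each point of $B(x,R)$ by at most $1$;
2. $\mathbb P[h(uy)>T]\le\varepsilon$ for every $y$ with $d(x,y)\ge\kappa R$.

*Proof.* We may replace $(x,u)$ by $(\gamma x,\gamma u\gamma^{-1})$ with $\gamma\in\Gamma$. So for large $T$ we may assume $d(x,o)\le2R$. For $Y$ in the Lie algebra and $g\in G$,
$$d(\exp(Y)go,\,go)\lesssim|\mathrm{Ad}(g^{-1})Y|\lesssim e^{Cd(o,go)}|Y|.$$
Hence, for a suitable constant $a$, every element of $U=\{\exp Y:|Y|\le e^{-aR}\}$ satisfies condition 1.

For large $T$, the set $U$ injects into $\Gamma\backslash G$. Rescaling a fixed bump function gives a smooth probability density $\varphi$ supported in $U$ with $\|\varphi\|_l\le e^{a'R}$, where $a'$ is a constant. Let $u$ have density $\varphi$. Put $\kappa=2+(a'+1)/c$, where $c$ is the mixing exponent.

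Choose $\psi\in C_c^\infty(\Gamma\backslash G)$ with $0\le\psi\le1$ and $\int\psi\ge1-\varepsilon/2$. Take $T$ so large that $h(go)\le T$ whenever $\psi(\Gamma g)\ne0$. If $y=go$ and $d(x,y)\ge\kappa R$, then $c\,d(o,y)\ge(a'+1)R$. Mixing gives
$$\mathbb P[h(uy)\le T]\ge\int\varphi(z)\psi(zg)\,dz\ge1-\varepsilon/2-C\|\psi\|_le^{-R}.$$
For large $T$ this is at least $1-\varepsilon$. ∎

**Proposition 5.** For every $\Lambda\ge1$ there are $T\ge1$ and a random map $F:X\to X$ such that $F$ always fixes $X_0$ pointwise, always satisfies $\operatorname{Lip}F\le1+2m\Lambda$, and
$$\mathbb P[h(F(x))>T]\lesssim\Lambda^{-k}\qquad\text{for every }x\in X.$$
The implied constant does not depend on $\Lambda$.

*Proof.* **Step 1: the map.** Let $G=NAK$ be an Iwasawa decomposition. Let $\mathfrak a\cong\mathbb R^k$ be the Lie algebra of $A$, with closed positive chamber $\mathfrak a^+$. Each point of $X$ is uniquely $v\exp(Y)o$ with $v\in N$ and $Y\in\mathfrak a$. For $H\in\mathfrak a^+$ and $g\in G$, put
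$$\Phi^H(v\exp(Y)o)=v\exp(Y+H)o,\qquad\Phi_g^H=g\,\Phi^Hg^{-1}.$$
The curves $t\mapsto\Phi^{tH}(x)$, $t\ge0$, are geodesic rays. Any two stay a bounded distance apart, because $\exp(-tH)v\exp(tH)$ is bounded for $v\in N$. Their distance is convex in $t$, hence nonincreasing. Also, each set $vAo$ is a flat. Therefore $\Phi^0_g=\mathrm{id}$ and
$$d(\Phi_g^Hx,\Phi_g^Hy)\le d(x,y),\qquad d(\Phi_g^Hx,\Phi_g^{H'}x)=|H-H'|.\tag{1}$$

Fix $\lambda$ larger than the exponential volume growth rate of $X$. For all $i\in\mathbb N$, choose independently:

- $H_i$, uniformly in $\{H\in\mathfrak a^+:|H|\le\Lambda\}$;
- $g_i\in G$, with Haar density proportional to $e^{-\lambda d(go,x_i)}$.

If $I(x)=\{i_1<\dots<i_p\}$, define
$$F(x)=\Phi_{g_{i_p}}^{\phi_{i_p}(x)H_{i_p}}\circ\dots\circ\Phi_{g_{i_1}}^{\phi_{i_1}(x)H_{i_1}}(x).\tag{2}$$
On $X_0$ the composition is empty, so $F(x)=x$.

To compare $F(x)$ and $F(y)$, write both as compositions over $I(x)\cup I(y)$, the extra factors being the identity. By (1), each of these at most $2m$ steps increases the distance by at most $|\phi_i(x)-\phi_i(y)||H_i|\le\Lambda d(x,y)$. This proves the Lipschitz bound.

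**Step 2: $F(x)$ is rarely near $x$.** We claim that, for $x\notin X_0$ and all $R>0$,
$$\mathbb P[d(F(x),x)\le R]\lesssim\Big(\frac R{\Lambda h(x)}\Big)^k.\tag{3}$$
Let $x=y_0,y_1,\dots,y_p=F(x)$ be the successive points in (2). Put $t_j=\Lambda\phi_{i_j}(x)$ and $P_j(R)=\mathbb P[d(y_j,x)\le R]$.

The event $d(y_j,x)\le R$ forces $d(y_{j-1},x)\le R+t_j$. Given all variables except $H_{i_j}$, it also confines $H_{i_j}$ to a set of diameter at most $2R/\phi_{i_j}(x)$, by (1). Since $H_{i_j}$ is uniform in a $k$-dimensional sector of radius $\Lambda$,
$$P_j(R)\le P_{j-1}(R+t_j)\,\min\{1,CR/t_j\}^k.\tag{4}$$
By (W3), some $j$ has $t_j\ge\Lambda h(x)/8$. For that $j$, (4) gives $P_j(R)\le\big(8CR/(\Lambda h(x))\big)^k$ for all $R$. Moreover,
$$(R+t)\min\{1,CR/t\}\le(1+C)R\qquad\text{for all }t>0.$$
So by (4), each later step multiplies this bound by at most $(1+C)^k$. There are at most $m$ steps, and (3) follows.

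**Step 3: $F(x)$ is rarely both far from $x$ and deep in the cusps.** Let $T_1$ be given by Lemma 4 for $\varepsilon=\Lambda^{-k}$, and suppose $h(x)\ge T_1$. By (W2), we may take $R=Ch(x)\ge h(x)$ so that $x_i\in B(x,R)$ for all $i\in I(x)$. Put
$$E=\{y:\ h(y)>T_1+1,\ \ d(x,y)\ge\kappa R+2\}.$$

Fix $u\in G$ that moves each point of $B(x,R)$ by at most $1$. Let $y^u$ be the point (2), computed with $ug_i$ in place of $g_i$ for $i\in I(x)$. The density of $ug_i$ is that of $g_i$ with $x_i$ replaced by $ux_i$. The two densities therefore differ by a factor of at most $e^\lambda$, and so
$$\mathbb P[F(x)\in E]\le e^{\lambda m}\,\mathbb P[y^u\in E].$$

Let $\Psi$ be the composition in (2), with the numbers $\phi_i(x)$ held fixed. It is $1$-Lipschitz, $F(x)=\Psi(x)$, and $y^u=u\Psi(u^{-1}x)$. Hence $d(y^u,uF(x))\le d(u^{-1}x,x)\le1$. Since also $d(ux,x)\le1$, we obtain
$$\mathbb P[F(x)\in E]\le e^{\lambda m}\,\mathbb P\big[h(uF(x))>T_1\text{ and }d(x,F(x))\ge\kappa R\big].$$
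Now average over the random $u$ of Lemma 4, chosen independently of $F$. This gives $\mathbb P[F(x)\in E]\le e^{\lambda m}\Lambda^{-k}$.

Since $\kappa R+2\lesssim h(x)$, combining this with (3) gives
$$\mathbb P[h(F(x))>T_1+1]\lesssim\Lambda^{-k}\qquad\text{whenever }h(x)\ge T_1.$$
If $h(x)<T_1$, then $h(F(x))\le(1+2m\Lambda)T_1$, because $F$ fixes $X_0$. So $T=(1+2m\Lambda)T_1+1$ works for all $x$. ∎

The hypothesis $n<k$ enters in the following corollary.

**Corollary 6.** Let $1\le n<k$ and $\varepsilon>0$. There are $L,T\ge1$ with the following property. For every Lipschitz $f:D\to X$ with $\dim D=n$, some $L$-Lipschitz map $F:X\to X$ fixes $X_0$ pointwise and satisfies
$$\operatorname{vol}(F\circ f;\{h>T\})\le\varepsilon\operatorname{vol}f.$$

*Proof.* Apply Proposition 5 and put $L=1+2m\Lambda$. By Fubini's theorem, some outcome $F$ has $\operatorname{vol}(f;\{h\circ F>T\})\lesssim\Lambda^{-k}\operatorname{vol}f$. Composing with $F$ multiplies Jacobians by at most $L^n$. Hence
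$$\operatorname{vol}(F\circ f;\{h>T\})\lesssim\Lambda^{n-k}\operatorname{vol}f.$$
Take $\Lambda$ large. ∎

## 4. The upper bounds

Corollary 6 leaves a small part of a filling in the cusps. We cut that part into smaller simplices and fill those by induction.

### The nerve

Let $\Sigma\subset\ell^2(\mathbb N)$ be the nerve of the sets $\{\phi_i>0\}$, with the standard basis vectors as vertices. It is locally finite and has dimension less than $m$. Define
$$b:X\setminus X_0\to\Sigma,\qquad b(x)=\Big(\phi_i(x)\Big/\sum_j\phi_j(x)\Big)_i.$$
Give a simplex $\sigma$ the scale $s(\sigma)=\max_{i\in\sigma}s_i$. Passing to a face does not increase the scale. If $b(x)$ lies in the open simplex $\sigma^\circ$, then Lemma 3 gives
$$s(\sigma)<h(x)<5s(\sigma),\qquad\operatorname{Lip}b\lesssim1/s(\sigma)\ \text{ near }x.\tag{5}$$
Call $\sigma$ *small* if $s(\sigma)\le1$, and *large* otherwise. The small simplices form a subcomplex $\Sigma_0$.

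We build a map $\Omega$ from part of $\Sigma$ to $X_0$. Send each vertex $i$ to $x_i$. By (W2), the vertices of $\sigma$ have images at mutual distance $\lesssim s(\sigma)$. Extend $\Omega$ over $\Sigma_0$, one skeleton at a time, by coning and then applying $\rho$. These cones lie in balls of bounded radius centered in $X_0$, so
$$\operatorname{Lip}(\Omega|_\sigma)\lesssim s(\sigma)\qquad\text{for small }\sigma.\tag{6}$$

Define $r_0=\Omega\circ b$ on $\{0<h<1\}$, and $r_0=\mathrm{id}$ on $X_0$. On $\{0<h<1\}$, (5) and (6) show that $r_0$ multiplies lengths of curves by at most a constant. By (6) and (W2), it moves $x$ a distance $\lesssim h(x)$.

It follows that $r_0$ is locally Lipschitz on $\{h<1\}$. Indeed, for nearby points $x,y$, use the length bound if the segment $[x,y]$ misses $X_0$. Otherwise $h(x),h(y)\le d(x,y)$, and the displacement bound applies.

**Lemma 7.** Let $f:D\to X$ be Lipschitz, with $\dim D=n\ge1$. There are integers $q_\tau\ge0$, indexed by the large $n$-simplices and almost all zero, with the following properties.

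**(a)** For all $t\ge0$,
$$\sum_{s(\tau)>t}q_\tau s(\tau)^n\lesssim\operatorname{vol}(f;\{h>t\}).$$

**(b)** Let $\Sigma'$ be the union of $\Sigma_0$, the skeleton $\Sigma^{(n-1)}$, and the simplices $\tau$ with $q_\tau>0$. Suppose $\Omega$ has been extended to a map $\Sigma'\to X_0$ that is Lipschitz on each simplex. Then there is a Lipschitz map $r:f(D)\to X_0$, fixing $f(D)\cap X_0$, with
$$\operatorname{vol}(r\circ f)\le C\operatorname{vol}f+2\sum_\tau q_\tau\operatorname{vol}(\Omega|_\tau).$$
Moreover, for each $x\in f(D)\setminus X_0$ there is a simplex $\tau$ of $\Sigma'$ with $s(\tau)<h(x)$ and
$$d(r(x),x)\le Ch(x)+\operatorname{diam}\Omega(\tau).$$
The constant $C$ does not depend on the extension.

*Proof.* Start with $e=b\circ f$, defined on $f^{-1}(X\setminus X_0)$. By (5) and (W1), its image meets each closed simplex in a compact set and meets only finitely many large open simplices. By (5),
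$$\sum_{s(\sigma)>t}s(\sigma)^n\operatorname{vol}(e;\sigma^\circ)\lesssim\operatorname{vol}(f;\{h>t\})\qquad\text{for all }t\ge0.\tag{7}$$
The sum is over simplices of all dimensions. We deform $e$ while keeping these properties.

For $y\in\sigma^\circ$ and $\mu>1$, let $\pi_{y,\mu}:\sigma\to\sigma$ be the dilation by $\mu$ about $y$, with each ray stopped at $\partial\sigma$. This map is Lipschitz and fixes $\partial\sigma$. If $y$ is outside the image of $e$ and $\mu$ is large, then on that image it agrees with radial projection from $y$ to $\partial\sigma$.

*Simplices of dimension $j>n$.* Treat the large ones in decreasing order of $j$. For $y$ in a fixed closed ball in $\sigma^\circ$, radial projection from $y$ has local Lipschitz constant $\lesssim|z-y|^{-1}$ at $z$. Since $n<j$, the average of $|z-y|^{-n}$ over this ball is bounded uniformly in $z$, and the image of $e$ has measure zero in $\sigma$. So projection from some $y$ outside the image multiplies the volume of the part of $e$ in $\sigma^\circ$ by at most a constant.

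Compose $e$ with the corresponding $\pi_{y,\mu}$. This moves volume only to faces, whose scales are no larger. There are fewer than $m$ dimensions to treat, so (7) persists with a larger constant. Now $e$ takes values in $\Sigma_0\cup\Sigma^{(n)}$.

*Simplices of dimension $n$.* On a large $n$-simplex $\tau$, put $q(z)=\#e^{-1}(z)$. The area formula gives $\int_\tau q=\operatorname{vol}(e;\tau^\circ)$. Choose a Lebesgue point $y\in\tau^\circ$ of $q$ at which $q$ is at most its average, and put $q_\tau=q(y)$. Then (7) gives (a).

Compose $e$ with $\pi_{y,\mu}$ for large $\mu$. If $q_\tau=0$, this pushes the image off $\tau^\circ$. If $q_\tau>0$, the part sent to $\partial\tau$ has zero $n$-volume, so the volume of $\Omega\circ\pi_{y,\mu}\circ e$ on $e^{-1}(\tau^\circ)$ is
$$\int_\tau q\big(y+(z-y)/\mu\big)\,J\Omega(z)\,dz.$$
Since $y$ is a Lebesgue point and $J\Omega$ is bounded, this is at most $2q_\tau\operatorname{vol}(\Omega|_\tau)$ for large $\mu$.

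Let $\pi$ be the composite of all these deformations. Put $r=\Omega\circ\pi\circ b$ on $f(D)\setminus X_0$, and $r=\mathrm{id}$ on $f(D)\cap X_0$. Where $h<1$ we have $r=r_0$. So $r$ is locally Lipschitz on the compact set $f(D)$, and hence Lipschitz.

By (6) and (7), the small simplices contribute $\lesssim\operatorname{vol}f$ to $\operatorname{vol}(r\circ f)$. The $(n-1)$-skeleton contributes nothing. This proves the volume bound.

Finally, if $b(x)\in\sigma^\circ$, then $\pi(b(x))$ lies in a face $\tau$ of $\sigma$ that belongs to $\Sigma'$. Applying (W2) to the vertices of $\tau$ gives the last assertion. ∎

### Filling the simplices

**Proposition 8.** The map $\Omega$ extends to a map $\Sigma_0\cup\Sigma^{(k-1)}\to X_0$, Lipschitz on each simplex, such that every $n$-simplex $\sigma$ with $n<k$ satisfies
$$\operatorname{vol}(\Omega|_\sigma)\lesssim s(\sigma)^n,\qquad\operatorname{diam}\Omega(\sigma)\lesssim s(\sigma).\tag{8}$$

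*Proof.* The bounds hold for vertices and for small simplices. Let $1\le n<k$, and suppose $\Omega$ is defined and satisfies (8) on $\Sigma^{(n-1)}$. For a large $n$-simplex $\sigma$ of scale $s$, cone off $\Omega|_{\partial\sigma}$. This gives $f_\sigma:\sigma\to X$ with volume $\lesssim s^n$ and diameter $\lesssim s$.

By Lemma 7(a), we can fix $\varepsilon>0$, independent of $\sigma$ and $T$, such that every $f:\sigma\to X$ with $\operatorname{vol}(f;\{h>T\})\le\varepsilon\operatorname{vol}f_\sigma$ has
$$\sum_{s(\tau)>T}q_\tau s(\tau)^n\le(s/4)^n.\tag{9}$$
Let $L,T$ be given by Corollary 6 for this $\varepsilon$.

If $s\le T$, put $\Omega|_\sigma=\rho\circ f_\sigma$. Then (8) holds with a constant $C_0$ depending on $T$.

For $s>T$, we use induction on the dyadic number $s$ to obtain (8) with a constant $C_*$, chosen below. Apply Corollary 6 to $f_\sigma$ and put $f=F\circ f_\sigma$. This map agrees with $\Omega$ on $\partial\sigma$ and satisfies (9). It has volume $\lesssim L^ns^n$ and diameter $\lesssim Ls$. In particular, $h\lesssim Ls$ on its image.

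The $q_\tau$ are integers, so by (9) every $\tau$ with $q_\tau>0$ has $s(\tau)\le T$ or $s(\tau)\le s/4$. In either case $\Omega$ is already defined on $\tau$. We may therefore apply Lemma 7(b) and set $\Omega|_\sigma=r\circ f$. This has the correct boundary values.

In the estimates of Lemma 7(b), only the $n$-simplices with $T<s(\tau)\le s/4$ involve $C_*$. The other terms are bounded using Lemma 7(a) with $t=0$, the bound (6), and the cases of (8) already established. Using (9), we obtain
$$\operatorname{vol}(\Omega|_\sigma)\le C's^n+2C_*(s/4)^n,$$
$$\operatorname{diam}\Omega(\sigma)\le\operatorname{diam}f(\sigma)+2\sup_xd(r(x),x)\le C's+2C_*(s/4).$$
Here $C'$ depends on $L$ and $C_0$, but not on $C_*$ or $\sigma$. Taking $C_*=2C'$ closes the induction. ∎

*Proof of Theorem 2.* Apply Lemma 7(b) with the map $\Omega$ of Proposition 8. The volume bound follows from (8) and Lemma 7(a) with $t=0$. The displacement bound follows from (6) and (8). ∎

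*Proof of Theorem 1(a) and of the upper bounds in (b) and (c).* Let $\beta=\sum c_jf_j$ be an $n$-chain in $X$ whose boundary $\alpha$ lies in $X_0$. Let $f$ be the disjoint union of $|c_j|$ copies of each $f_j$, and apply Theorem 2. Then $r_\#\beta$ is a chain in $X_0$ with boundary $r_\#\alpha=\alpha$ and mass $\lesssim\operatorname{mass}\beta$. This proves (a). Together with the isoperimetric inequality in $X$, it gives the upper bound in (c).

By coning, a loop of length $L$ in $X_0$ bounds a disc of area at most $L^2$ in $X$. If $k\ge3$, applying Theorem 2 to this disc gives $\delta_\Gamma(L)\lesssim L^2$. ∎

## 5. The lower bounds

All the lower bounds come from spheres in $X_0$ that approximate round flat spheres. We regard a Lipschitz sphere as a cycle by triangulating its domain.

**Lemma 9.** Let $2\le n\le k$ and let $\nu$ be a positive integer. For all sufficiently large $R$ there are:

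- a round $(n-1)$-sphere $\alpha$ of radius $\kappa R$ in a maximal flat, whose center $p$ has $h(p)\ge R-1$;
- a Lipschitz $(n-1)$-sphere $\alpha'$ in $X_0$ of volume $\lesssim R^{n-1}$;
- a chain $\gamma$ with $\partial\gamma=\alpha-\alpha'$ and mass $\lesssim R^n/\nu$, lying within distance $\lesssim R/\nu$ of $\alpha$.

The implied constants do not depend on $\nu$.

*Proof.* Choose $x$ with $h(x)=R$, and a round flat $(n-1)$-sphere of radius $\kappa R$ about $x$. Parametrize it radially by the boundary of an $n$-cube, and divide each facet into $\nu^{n-1}$ equal cubes. Put $\ell=R/\nu$. Each $j$-cell has image of diameter $\lesssim\ell$ and volume $\lesssim\ell^j$.

Apply Lemma 4 with $\varepsilon$ less than the reciprocal of the number of vertices, and assume $R\ge\nu T$. Some $u$ moves $x$ by at most $1$ and sends all the vertices into $\{h\le T\}$. Let $\alpha$ be the image of the sphere under $u$, and put $p=ux$.

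Define $\alpha'$ on vertices by moving the vertices of $\alpha$ to nearest points of $X_0$. Each moves by at most $T\le\ell$. Extend $\alpha'$ over the cells in order of dimension, by coning and then applying Theorem 2. This is allowed because $n-1<k$. Each $j$-cell of $\alpha'$ has diameter $\lesssim\ell$ and volume $\lesssim\ell^j$.

Now build a homotopy between $\alpha$ and $\alpha'$ by coning over the products of cells with $[0,1]$, in order of dimension. Over a $j$-cell it has diameter $\lesssim\ell$ and volume $\lesssim\ell^{j+1}$. Let $\gamma$ be the resulting chain. There are $\lesssim\nu^{n-1}$ cells, and summing over them gives the bounds. ∎

**Lemma 10.** Let $\alpha$ be a round $(k-1)$-sphere about $p$ in a maximal flat. If a $k$-chain $\beta$ has boundary $\alpha$ and avoids $B(p,t)$, where $t\ge1$, then $\operatorname{mass}\beta\gtrsim e^{ct}$.

*Proof.* We may assume that $p=o$ and that the flat is $Ao$. Let $M$ be the centralizer of $A$ in $K$. The regular points of $X$ have polar coordinates
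$$(\theta,H)\in K/M\times\operatorname{int}\mathfrak a^+,\qquad(\theta,H)\mapsto\theta\exp(H)o.$$
In these coordinates the metric is
$$|dH|^2+\sum_\chi\sinh^2(\chi(H))\,Q_\chi.$$
Here $\chi$ runs over the positive roots, and the $Q_\chi$ are nonnegative quadratic forms whose sum is a Riemannian metric on $K/M$ (see [He, Chapter I, §5]). The open Weyl chambers of $Ao$ correspond to finitely many distinct values of $\theta$.

Choose a smooth function $\psi$ on $K/M$ that equals $1$ at one of these values and $0$ at the others. Choose a top-degree form $\omega$ on the unit sphere of $\mathfrak a$, compactly supported in the open positive chamber, with integral $1$. Pull $\omega$ back by $H/|H|$ and put $\eta=\psi(\theta)\,\omega$. This extends by zero to a smooth $(k-1)$-form on $X\setminus\{o\}$, and $\int_\alpha\eta=\pm1$.

Since $\omega$ is closed, $d\eta=d\psi\wedge\omega$. On the support of $\omega$, every positive root satisfies $\chi(H)\ge c|H|$, and $|H|$ is the distance to $o$. So on that support, outside $B(o,t)$, we have $|d\psi|\lesssim e^{-ct}$ and $|\omega|\lesssim1$. Stokes' theorem gives
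$$1=\Big|\int_\beta d\eta\Big|\lesssim e^{-ct}\operatorname{mass}\beta.\qquad∎$$

*Proof of the lower bounds in Theorem 1(b) and (c).* Take $\alpha,\alpha',\gamma$ from Lemma 9. Nearest-point projection to the flat $n$-plane containing $\alpha$ is $1$-Lipschitz. So $\mathrm{FV}_X(\alpha)$ is at least the volume of a Euclidean $n$-ball of radius $\kappa R$. For a large fixed $\nu$,
$$\mathrm{FV}_{X_0}(\alpha')\ge\mathrm{FV}_X(\alpha)-\operatorname{mass}\gamma\gtrsim R^n.$$
Since $\operatorname{vol}\alpha'\lesssim R^{n-1}$, this gives the lower bound in (c) for large $V$. For $n=2$, the sphere $\alpha'$ is a loop, and we get the lower bound in (b) for large $L$.

*Proof of Theorem 1(d).* Take $n=k$ in Lemma 9, and fix $\nu$ so large that $\gamma$ avoids $B(p,R/2)$. For large $R$, any filling $\beta$ of $\alpha'$ in $X_0$ also avoids this ball, because $h(p)\ge R-1$. Applying Lemma 10 to $\beta+\gamma$ gives
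$$\mathrm{FV}_{X_0}(\alpha')\ge C^{-1}e^{cR/2}-CR^k.$$
On the other hand, $\operatorname{mass}\alpha'\lesssim R^{k-1}$, and hence $\mathrm{FV}_X(\alpha')\lesssim R^k$. This proves the second assertion of (d), and the first for large $V$.

Finally, the filling functions are nondecreasing. They are positive at $1$, because $X_0$ has nonempty interior. So the lower bounds extend to all $V,L\ge1$ after adjusting the constants. This completes the proof of Theorem 1. ∎

## References

[BEW] M. Bestvina, A. Eskin, K. Wortman, *Filling boundaries of coarse manifolds in semisimple and solvable arithmetic groups*, J. Eur. Math. Soc. 15 (2013), 2165–2195.

[BF] N. Brady, B. Farb, *Filling-invariants at infinity for manifolds of nonpositive curvature*, Trans. Amer. Math. Soc. 350 (1998), 3393–3405.

[Dr] C. Druţu, *Filling in solvable groups and in lattices in semisimple groups*, Topology 43 (2004), 983–1033.

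[E] D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, W. Thurston, *Word Processing in Groups*, Jones and Bartlett, 1992.

[FF] H. Federer, W. Fleming, *Normal and integral currents*, Ann. of Math. 72 (1960), 458–520.

[Gr] M. Gromov, *Filling Riemannian manifolds*, J. Differential Geom. 18 (1983), 1–147.

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[KM] D. Kleinbock, G. Margulis, *Logarithm laws for flows on homogeneous spaces*, Invent. Math. 138 (1999), 451–494.

[LS] U. Lang, T. Schlichenmaier, *Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions*, Int. Math. Res. Not. 2005, no. 58, 3625–3655.

[Le1] E. Leuzinger, *Corank and asymptotic filling-invariants for symmetric spaces*, Geom. Funct. Anal. 10 (2000), 863–873.

[Le2] E. Leuzinger, *On polyhedral retracts and compactifications of locally symmetric spaces*, Differential Geom. Appl. 20 (2004), 293–318.

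[LP] E. Leuzinger, C. Pittet, *Isoperimetric inequalities for lattices in semisimple Lie groups of rank 2*, Geom. Funct. Anal. 6 (1996), 489–511.

[LY0] E. Leuzinger, R. Young, *The distortion dimension of $\mathbb Q$-rank 1 lattices*, arXiv:1509.09224.

[LY] E. Leuzinger, R. Young, *Filling functions of arithmetic groups*, Ann. of Math. 193 (2021), 733–792; arXiv:1710.00732. Theorem numbers refer to the arXiv version.

[LMR] A. Lubotzky, S. Mozes, M. S. Raghunathan, *The word and Riemannian metrics on lattices of semisimple groups*, Publ. Math. IHÉS 91 (2000), 5–53.

[Sa] L. Saper, *Tilings and finite energy retractions of locally symmetric spaces*, Comment. Math. Helv. 72 (1997), 167–202.

[SW] R. Sauer, J. Weis, *Polynomial homological Dehn functions from non-proper actions*, arXiv:2606.25897.

[Wei] J. Weis, *Polynomial filling functions of sublevel sets in CAT(0) cube complexes*, arXiv:2610.06276.

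[Wen] S. Wenger, *A short proof of Gromov's filling inequality*, Proc. Amer. Math. Soc. 136 (2008), 2937–2941.

[Wo] K. Wortman, *Exponential higher dimensional isoperimetric inequalities for some arithmetic groups*, Geom. Dedicata 151 (2011), 141–153.

[Y1] R. Young, *The Dehn function of $\mathrm{SL}(n;\mathbb Z)$*, Ann. of Math. 177 (2013), 969–1027.

[Y2] R. Young, *Lipschitz connectivity and filling invariants in solvable groups and buildings*, Geom. Topol. 18 (2014), 2375–2417; erratum, arXiv:1505.04053.
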